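# Exact thresholds for equidistant solutions of the symmetric binary perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dense regions and overlap gaps in the symmetric binary perceptron lead to the same question: up to which constraint density are there $y$ solutions at mutual Hamming distance $xN$? We determine this threshold exactly, for every $y\ge2$, in two regimes. At fixed margin $K$ and small $x$ it equals the first moment bound, as conjectured by Baldassi, Della Vecchia, Lucibello and Zecchina. When $x$ is small and $K=O(\sqrt x)$ it equals a smaller explicit quantity, governed by the differences between the solutions. This gives the exact onset of the $y$-overlap gap property at all sufficiently small margins. The onset behaves as $c_yK^2\ln(1/K)$ with explicit constants $c_y$, whereas the annealed estimate for the same $y$ is at least of order $1/\ln(1/K)$.

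## I. Introduction

Typical solutions of a binary perceptron were predicted to be isolated [1, 2], and the success of learning algorithms has been attributed to rare regions that are rich in solutions [3]. Much of this picture can be tested rigorously in the symmetric model of Aubin, Perkins and Zdeborová [4]. Its capacity is known [5–7], its typical solutions are isolated [5, 6], and it has clusters of linear diameter at every density below capacity [8].

Baldassi, Della Vecchia, Lucibello and Zecchina [9] proposed to detect dense regions through groups of $y$ solutions at a common normalized distance $x$, adapting a method from random satisfiability [10]. For $y=2$ they obtained a first moment upper bound on the critical density, and a second moment lower bound that holds with positive probability and requires a numerical optimization. For $y\ge3$ their lower bounds are heuristic. They conjectured that the first moment bound is tight at small distance for every $y$.

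The absence of such groups at some distance is the $y$-overlap gap property ($y$-OGP). Gamarnik, Kızıldağ, Perkins and Xu [11] proved that at small margin $K$ it holds above a density of order $K^2\ln(1/K)$, for $y$ large depending on $K$. Further first moment bounds are given in [12], and the same scale appears in the local entropy analysis of [13]. Malatesta and Perrupato [14] recently computed the threshold by the replica method, with an ansatz that preserves permutation symmetry within each group. Their prediction is the minimum of the annealed estimate over real group sizes up to $y$. Sharp OGP thresholds have been proved for $p$-spin glasses with large $p$ and for $k$-SAT with growing $k$ [15]. For the perceptron we know of no previous rigorous determination, for any $y$ or $K$.

This paper proves matching upper and lower bounds. In sec. II we define the model and derive two upper bounds: the annealed bound $\alpha_{UB}$ of [9], and a bound $\alpha_\Delta$ that counts only differences between solutions. In sec. III we show that $\alpha_{UB}$ is the sharp threshold for every $y$ and $K$ once $x$ is small enough (Theorem 1). In sec. IV we show that $\alpha_\Delta$ is the sharp threshold when $x$ is small and $K=O(\sqrt x)$ (Theorem 2). In sec. V we deduce that the $y$-OGP threshold is exactly $\min_x\alpha_\Delta$ at small $K$ (Theorem 3). In particular, pairs already have a gap at the scale $K^2\ln(1/K)$, far below the annealed estimate. Three lemmas are proved in the appendices.

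## II. Multiplets of solutions

### A. Model definition

Let $\xi$ be an $M\times N$ matrix with independent $\mathcal N(0,1/N)$ entries and rows $\xi^\mu$, with $M/N\to\alpha>0$. A vector $w\in\{\pm1\}^N$ is a *solution* if $|\xi^\mu\cdot w|\le K$ for all $\mu$. Write $p(u)=\mathbb P(|Z|\le u)$ for a standard Gaussian $Z$, and $H_2$ for the binary entropy. With high probability (w.h.p.), solutions exist below the density
$$\alpha_c(K)=\frac{\ln2}{-\ln p(K)}$$
and do not exist above it [5–7].

Fix $y\ge2$ and $x\in(0,1/2]$. A *multiplet* is an ordered $y$-tuple of binary vectors whose pairwise Hamming distances all equal $d_N$. Here $d_N$ is any sequence of even integers with $d_N/N\to x$. Evenness is forced when $y\ge3$, since triangles in the hypercube have even perimeter. Let $\mathcal Z_y$ count the multiplets of solutions. We write $\alpha_c^y(x,K)=a$ if w.h.p. $\mathcal Z_y\ge1$ for every $\alpha<a$, and w.h.p. $\mathcal Z_y=0$ for every $\alpha>a$.

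The $y$-OGP holds if, for some nonempty open interval in $(0,1/2)$, w.h.p. no $y$ solutions have all their normalized distances in that interval. The infimum of the densities at which it holds is $\alpha^y_{\rm OGP}(K)$.

Positive constants $c,C$ may depend on $y$ and change from line to line.

### B. Patterns and their entropy

A multiplet is an array of *patterns* $s_i=(w^1_i,\dots,w^y_i)\in\{\pm1\}^y$, and its *type* is their empirical law. The field $z=\sum_i\xi^\mu_is_i$ of one row is Gaussian with covariance $(1-2x)\mathbf 1\mathbf 1^T+2x\,\mathrm{Id}$.

Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. The vector $\Pi s$ records the differences between the entries of $s$. It vanishes for the two constant patterns and determines $s$ otherwise. Put $\operatorname{rng}z=\max_az_a-\min_az_a$, which depends only on $\Pi z$. For a standard Gaussian $g\in\mathbb R^y$, define
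$$D_y(L)=-\ln\mathbb P(\operatorname{rng}g\le L).$$
The two probabilities that matter are
$$f=\mathbb P\big(z\in[-K,K]^y\big),\qquad r=\mathbb P(\operatorname{rng}z\le2K)=e^{-D_y(L)},\qquad L=K\sqrt{2/x}.$$

Let $S(x)$ and $S_\Delta(x)$ be the largest entropies of $s$ and of $\Pi s$, over laws with $\mathbb P(s_a\ne s_b)=x$ for all $a\neq b$. By concavity we may restrict to laws invariant under permutations and under $s\mapsto-s$. The Gibbs variational principle then gives $S=\Psi_2$ and $S_\Delta=\Psi_1$, where
$$\Psi_j(x)=\min_{\hat q}\Big\{\ln\Big[j+\sum_{k=1}^{y-1}\binom yk e^{-2\hat qk(y-k)}\Big]+\hat q\,xy(y-1)\Big\}.$$
Call the maximizing laws $\pi$ and $\pi_\Delta$. Both have full support.

As $x\to0$ we have $\hat q\to\infty$. Under either law, the non-constant patterns then have total mass $(1+o(1))yx/2$. All but $o(x)$ of it is shared equally by the *single flips* $\pm(\mathbf 1-2e_a)$, so each single flip has mass at least $x/5$. Moreover
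$$S=\ln2+o(1),\qquad S_\Delta=(1+o(1))\frac{yx}2\ln\frac1x.\tag{1}$$

Every permutation-invariant law with full support and distance $x$ is a limit of permutation-invariant types with distance exactly $d_N$. Round the counts orbit by orbit, which gives an even common distance. Then change the counts of the $y$ patterns $\mathbf 1-2e_a$ by a common $o(N)$ amount, compensating with the pattern $\mathbf 1$. Each unit changes all distances by 2. We use such types without further mention, and suppress the convergent $N$-dependence of their parameters.

### C. Upper bound: two first moments

There are polynomially many types, and a type of entropy $H$ has at most $e^{NH}$ arrays. Hence $\mathbb E\mathcal Z_y\le e^{N(S+\alpha\ln f)+o(N)}$.

A multiplet of solutions also satisfies $\operatorname{rng}z\le2K$ in every row. This condition involves only the array $(\Pi s_i)_i$, and the expected number of such arrays satisfying it is at most $e^{N(S_\Delta+\alpha\ln r)+o(N)}$. Counting linear images of a configuration in this way is familiar from random linear codes [16]. Both exponents are continuous in the type, so Markov's inequality gives the following.

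**Upper Bound.** *Define*
$$\alpha_{UB}(x,K)=\frac{S(x)}{-\ln f},\qquad \alpha_\Delta(x,K)=\frac{S_\Delta(x)}{D_y\big(K\sqrt{2/x}\big)}.$$
*If $\alpha>\min\{\alpha_{UB},\alpha_\Delta\}$, there is $\varepsilon>0$ such that w.h.p. no $y$ solutions have all their normalized distances within $\varepsilon$ of $x$.*

Since $S\ge\ln2$, and $f\ge p(K)^y$ by Jensen's inequality, we always have
$$\alpha_{UB}(x,K)\ge\alpha_c(K)/y.\tag{2}$$

### D. Tools for the lower bounds

For $\phi\ge0$, call $(x,K,\alpha)$ *$\phi$-feasible* if $\mathbb P(\mathcal Z_y\ge e^{N\phi})\ge e^{-o(N)}$ for all sequences $d_N$ and $M$ as above. The next lemma, proved in Appendix A, lets us ignore subexponential factors.

**Lemma 1.** *If all triples in a neighborhood of $(x,K,\alpha)$ are $\phi$-feasible, then for every $\varepsilon>0$, w.h.p. $\mathcal Z_y\ge e^{(1-\varepsilon)N\phi}$ at $(x,K,\alpha)$.*

The entropic cost of correlations is controlled as follows.

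**Lemma 2.** *Let $\omega$ be a coupling of two laws on finite sets, with mutual information $I$. Let $|\psi|\le B$, and suppose that $\psi$ has mean zero and variance at most $V$ under the product law. If $\kappa=|\mathbb E_\omega\psi|$, then $I\ge\frac\kappa{2B}\ln(1+B\kappa/V)$.*

*Proof.* The entropy inequality and Bennett's bound give $I\ge t\kappa-VB^{-2}(e^{tB}-1-tB)$ for all $t\ge0$. The optimum is $VB^{-2}[(1+u)\ln(1+u)-u]$ with $u=B\kappa/V$. The bracket is at least $\frac u2\ln(1+u)$. ∎

For a coupling of $\pi$ with itself, or of $\pi_\Delta$ with itself, put
$$\theta=\frac1{2x}\big\|\mathbb E[(\Pi s)(\Pi\tilde s)^T]\big\|_{\rm op}\in[0,1].$$
Apply Lemma 2 to $\psi=(e\cdot\Pi s)(e'\cdot\Pi\tilde s)$, where $e,e'$ are top singular vectors, with $B=y$ and $V=4x^2$. By concavity of the logarithm,
$$I\ge\frac{x\theta}y\ln\Big(1+\frac\theta x\Big)\ge\frac{x\theta^2}{y\theta_0}\ln\Big(1+\frac{\theta_0}x\Big)\qquad\text{whenever }\theta\le\theta_0.\tag{3}$$

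We also use Gebelein's inequality, a consequence of the Hermite expansion. If two centered jointly Gaussian vectors have largest canonical correlation $\tau$, then a function of the first and a function of the second have correlation at most $\tau$ in absolute value. If one of the functions is even, the bound is $\tau^2$.

## III. Fixed margin and small distance: the annealed bound is exact

In this section $K$ ranges over a compact subset of $(0,\infty)$, on which constants may depend.

### A. Lower bound: the second moment

Write $p=p(K)$. Let $p_2(\rho)$ be the probability that two standard Gaussians with correlation $\rho$ both lie in $[-K,K]$, and let $I_0(\rho)=\ln2-H_2(\frac{1+\rho}2)\ge\rho^2/2$. We need one known inequality for single solutions. It is due to Abbe, Li and Sly [6], whose proof is partly computer-assisted. The version at $\alpha=\alpha_c$ is in [7, Lemma 3.11].

**Lemma 3** ([6, 7]). *For every $K>0$, the function $\alpha_c\ln(p_2(\rho)/p^2)-I_0(\rho)$ is strictly negative for $0<|\rho|<1$, and has strictly negative second derivative at $0$.*

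By compactness, for each $\eta>0$ there is $c_\eta>0$ with
$$\alpha_c\ln\big(p_2(\rho)/p^2\big)\le(1-c_\eta)I_0(\rho),\qquad0\le\rho\le1-\eta.\tag{4}$$

Let $X$ count the multiplets of solutions of type $\pi$, so that $\mathbb EX=e^{N(S+\alpha\ln f)+o(N)}$. A coupling $\omega$ of $\pi$ with itself defines a Gaussian pair $(z,\tilde z)$ with the covariance of $(s,\tilde s)$. Let $f_\omega$ be the probability that both vectors lie in $[-K,K]^y$. Grouping pairs of multiplets by joint type gives
$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\exp\Big(N\max_\omega\Big[\alpha\ln\frac{f_\omega}{f^2}-I(\omega)\Big]+o(N)\Big).\tag{5}$$

**Proposition 1.** *For small $x$, every coupling satisfies $\alpha_{UB}\ln(f_\omega/f^2)\le I(\omega)$.*

Let $B$ be the event that $s$ and $\tilde s$ are both constant. Put $m=\omega(B)$, so that $x\le1-m\le Cx$, and put $\rho=\mathbb E[s_1\tilde s_1\mid B]$. Replacing $\tilde s$ by $-\tilde s$ if needed, assume $\rho\ge0$. The next two subsections prove the proposition for $\rho>1-\eta$ and for $\rho\le1-\eta$. The first of them fixes $\eta$.

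### B. Nearby multiplets

Suppose $\rho>1-\eta$. Let $\delta=\max_a\min_b\omega(\tilde s_a\ne s_b)$, attained at $(a,b)$. For small $x$ we have $\delta\le\eta$, and
$$I=S-H(\tilde s\mid s)\ge S-yH_2(\delta).$$
We will show that
$$f_\omega\le f\,(1-c\sqrt\delta),\tag{6}$$
with $c$ independent of $x$ and $\eta$. Then $\alpha_{UB}\ln(f_\omega/f^2)\le S-c\alpha_{UB}\sqrt\delta\le I$ for small $\eta$, by (2). The same competition between $\sqrt\delta$ and $H_2(\delta)$ isolates single solutions [2, 4].

Write $\tilde z_a=\ell\cdot z+\sigma Z$ with $Z$ independent of $z$, so that $\sigma^2=\mathbb E(\tilde s_a-\ell\cdot s)^2$. We first check that $\sigma^2\ge c\delta$. Fix a small $\varepsilon=\varepsilon(y)$.

- Suppose $\sigma^2\le\varepsilon x$. Then $\ell\cdot s$ is within $\sqrt{5\varepsilon}$ of $\{\pm1\}$ for $s=\mathbf 1$ and for each single flip. So each coordinate of $\ell$ is within $\sqrt{5\varepsilon}$ of $0$ or of $\operatorname{sign}(\ell\cdot\mathbf 1)$, and exactly one coordinate $b'$ is of the second kind. For one choice of sign, $|\ell\cdot s\mp s_{b'}|<1/2$ for all $s$. Therefore $\sigma^2\ge\omega(\tilde s_a\ne\pm s_{b'})\ge\delta$.
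- Suppose $\sigma^2>\varepsilon x$. When $s$ is constant, $|\tilde s_a-\ell\cdot s|$ equals $|1-\ell\cdot\mathbf 1|$ if $\tilde s_a=s_b$ and $|1+\ell\cdot\mathbf 1|$ otherwise. One of these numbers is at least 1, and the two cases have probabilities at least $1/2$ and $\delta-Cx$. Hence $\delta\le\sigma^2+Cx\le(1+C/\varepsilon)\sigma^2$.

Take $\eta\le K^2$. The event $z_b\in[K-\sqrt\delta,K]$ has probability at least $c\sqrt\delta$. Given such a value of $z_b$, the other coordinates of $z$ have means in $[0,K]$, variances at most $4x$, and nonnegative covariances. By Slepian's inequality they all lie below their means with probability at least $2^{1-y}$. They all exceed $-K$ with probability $1-O(x)$.

The variable $\ell\cdot z-z_b=\mathbb E[\tilde z_a-z_b\mid z]$ has variance at most $4\delta$. Under the same conditioning, its absolute value is therefore at most $C\sqrt\delta$, except with probability $2^{-y-1}$. When all these events occur, $z$ lies in the box, and $\tilde z_a>K$ with conditional probability at least $c$ because $\sigma\ge c\sqrt\delta$. This proves (6).

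### C. Distant multiplets

Suppose $\rho\le1-\eta$. Constants may now depend on $\eta$. Decompose
$$z=\sqrt{m-x}\,U\mathbf 1+\zeta,\qquad\tilde z=\sqrt{m-x}\,\tilde U\mathbf 1+\tilde\zeta.$$
Here $U,\tilde U$ are standard Gaussians with correlation $\rho$. The independent pair $(\zeta,\tilde\zeta)$ carries the contribution of $B^c$ and the remaining mass $x$ of $B$. Thus
$$\operatorname{Cov}\zeta=\operatorname{Cov}\tilde\zeta=(1-m-x)\mathbf 1\mathbf 1^T+2x\,\mathrm{Id},\qquad\mathbb E\zeta\tilde\zeta^T=x\rho\,\mathbf 1\mathbf 1^T+\mathbb E[s\tilde s^T;B^c].$$
The first matrix has eigenvalues in $[2x,Cx]$. Let $\tau$ be the largest canonical correlation of $\zeta$ and $\tilde\zeta$. We have
$$I\ge mI_0(\rho),\qquad x\theta^2\le\frac{yI}{\ln(1/x)},\qquad x\tau^2\le CI.\tag{7}$$
The first bound is the chain rule for relative entropy, restricted to $B$. The second is (3) with $\theta_0=1$. For the third, Lemma 2 applied to $s_a\tilde s_b1_{B^c}$, with $V=Cx$, bounds every entry of $\mathbb E[s\tilde s^T;B^c]$ by $C\sqrt{xI}$.

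Let $h_k(\zeta)$ be the orthonormal Hermite coefficients of $u\mapsto1\{\sqrt{m-x}\,u\mathbf 1+\zeta\in[-K,K]^y\}$, and let $a_k$ be those of $1_{[-K,K]}$. Mehler's formula gives
$$f_\omega=\sum_{k\ge0}\rho^k\,\mathbb E[h_k(\zeta)h_k(\tilde\zeta)],\qquad p_2(\rho)=p^2+\sum_{k\ge2}\rho^ka_k^2.$$
An orthonormal Hermite polynomial times the Gaussian density is bounded by 1 (Cramér's inequality). Hence $|h_k(\zeta)-a_k|\le C(|\zeta|+x)$, uniformly in $k$. We bound the terms in three groups.

- The terms with $k\ge2$ sum to at most $p_2(\rho)-p^2+C\sqrt x\rho^2$.
- The function $h_1$ is odd and has $L^2$ norm $O(\sqrt x)$. Its term is at most $Cx\rho\tau\le C\sqrt x(\rho^2+x\tau^2)$.
- We have $\mathbb Eh_0(\zeta)=f$. By Taylor's formula, $h_0(\zeta)$ is a constant, plus a bounded multiple of $\operatorname{rng}\zeta$, plus an even remainder of size $O(|\zeta|^2)$. The range is an even function of $\Pi\zeta=\Pi z$, whose largest canonical correlation with $\Pi\tilde z$ is $\theta$. So the term $k=0$ is at most $f^2+Cx\theta^2+Cx^{3/2}\tau^2$.

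By (7), $f_\omega\le f^2+p_2(\rho)-p^2+o(1)I$ as $x\to0$, uniformly in $\omega$. Also $f\to p$, $\alpha_{UB}\to\alpha_c$, and $0\le p_2(\rho)-p^2\le\rho^2\le CI$. Using (4), for small $x$,
$$\alpha_{UB}\ln\frac{f_\omega}{f^2}\le\alpha_c\ln\frac{p_2(\rho)}{p^2}+o(1)I\le\Big(\frac{1-c_\eta}m+o(1)\Big)I\le I.$$
This completes the proof of Proposition 1. ∎

For $\alpha<\alpha_{UB}$ the ratio (5) is therefore $e^{o(N)}$. By the Paley–Zygmund inequality, $(x,K,\alpha)$ is $\phi$-feasible whenever $0\le\phi<S+\alpha\ln f$. These conditions are open, so Lemma 1 and the first moment bound give our first result.

**Theorem 1.** *For every $y\ge2$ and $K>0$ there is $x_0(y,K)>0$ such that, for $0<x<x_0$,*
$$\alpha_c^y(x,K)=\alpha_{UB}(x,K).$$
*Below this density, $N^{-1}\ln\mathcal Z_y\to S(x)+\alpha\ln f$ in probability.*

## IV. Small margin: the differences set the threshold

Fix $T\ge1$ and assume $K^2\le Tx$, that is, $L\le\sqrt{2T}$. Constants may depend on $T$. We write $o_x(1)$ for quantities that vanish as $x\to0$, after $N\to\infty$ and uniformly in $L$. Put $D=D_y(L)$. Since $cL^{y-1}\le r\le\min\{CL^{y-1},1-c\}$,
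$$c\ln(1+1/L)\le D\le C\ln(1+1/L).\tag{8}$$

We first construct the differences of a multiplet and then its common part.

### A. Lower bound: a fractional moment

Consider arrays $v=(v_i)_{i\le N}$ of type $\pi_\Delta$, with entries in $\mathcal A=\Pi\{\pm1\}^y$. Each has $k=(1+o_x(1))yxN/2$ nonzero entries. The field $g^\mu(v)=(2x)^{-1/2}\sum_i\xi_i^\mu v_i$ is a standard Gaussian in $\mathbf 1^\perp$. Call $v$ *admissible* if all its fields lie in
$$\mathcal C=\{g\in\mathbf 1^\perp:\operatorname{rng}g\le L\}.$$
Let $Y$ count the admissible arrays, so that $\mathbb EY=e^{N(S_\Delta-\alpha D)+o(N)}$. Let $\mathbb P_v$ be the law of $\xi$ given that $v$ is admissible.

**Proposition 2.** *There is $\lambda\in(0,1)$ such that, for small $x$ and $\alpha_\Delta/2\le\alpha\le\alpha_\Delta$,*
$$\mathbb EY^{1+\lambda}\le e^{o(N)}(\mathbb EY)^{1+\lambda}.$$

*Proof.* We have $\mathbb EY^{1+\lambda}=\mathbb EY\cdot\mathbb E_vY^\lambda$. For a second array $\tilde v$, let $\beta k$ be the size of $\operatorname{supp}v\cap\operatorname{supp}\tilde v$. Split $Y=Y_1+Y_2+Y_3$ according to whether $\beta\le\eta$, $\beta\ge1-\eta$, or neither. As $t\mapsto t^\lambda$ is subadditive and concave, it suffices to prove
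$$\mathbb E_vY_1\le e^{o(N)}\mathbb EY,\qquad\mathbb E_vY_2\le e^{o(N)},\qquad\mathbb E_vY_3^\lambda\le e^{o(N)}(\mathbb EY)^\lambda.$$
We choose $\eta$ first, then $\lambda$, and then take $x$ small.

The restriction $u$ of $\tilde v$ to $\operatorname{supp}v$ takes at most $2^{yk}=e^{o_x(1)S_\Delta N}$ values. By (1), the number of arrays with a given restriction satisfies
$$n_u\le\binom N{(1-\beta)k}2^{yk}\le e^{(1-\beta+o_x(1))S_\Delta N}.\tag{9}$$
Let $g,\tilde g$ be the fields of $v,\tilde v$ in one row, and let $r_2=\mathbb P(g,\tilde g\in\mathcal C)$.

*Small intersection.* If $r\ge1/2$, Gebelein's inequality gives
$$\ln(r_2/r^2)\le\theta^2(1-r)/r\le2\theta^2D.\tag{10}$$
Suppose instead that $r<1/2$ and $\theta\le1/2$. The covariance of $\tilde g$ given $g$ lies between $(1-\theta^2)\mathrm{Id}$ and $\mathrm{Id}$. Anderson's inequality and a comparison of densities give $r_2/r\le(1-\theta^2)^{-(y-1)/2}r$. In both cases $\alpha\ln(r_2/r^2)\le C\theta^2S_\Delta$.

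If $\beta\le\eta$ then $\theta\le C\eta$, so (3) gives $I\ge c\theta^2S_\Delta/\eta$ for small $x$. For small $\eta$ we conclude that $\alpha\ln(r_2/r^2)\le I$. Each joint type contributes at most $e^{N(S_\Delta-I)+o(N)}(r_2/r)^M$ to $\mathbb E_vY_1$, and the first bound follows.

*Large intersection.* Let $\mathcal O$ be the group of coordinate permutations and their negatives. It preserves $\mathcal A$, $\mathcal C$ and $\pi_\Delta$. Let $x\delta$ be the minimum, over $O\in\mathcal O$, of the fraction of sites with $\tilde v_i\ne Ov_i$. Then $\delta\le C$, and we may assume that the identity attains the minimum. We claim that
$$r_2/r\le e^{-c\sqrt\delta D}.\tag{11}$$

Write $\mathbb E[\tilde g\mid g]=Rg$. The conditional covariance $\Gamma=\mathrm{Id}-RR^T$ has trace $(2xN)^{-1}\sum_i|\tilde v_i-Rv_i|^2$. We check that $\operatorname{tr}\Gamma\ge c\delta$, which needs proof only when the trace is small.

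As the trace tends to zero, any limit of $R$ is orthogonal. It maps each $\pm2\Pi e_a$ into $\mathcal A$, because these values have mass at least $x/5$. They are the shortest nonzero elements of $\mathcal A$, so the limit permutes them. Distinct vectors $\Pi e_a$ have negative inner products, so the limit lies in $\mathcal O$. Thus a small trace forces $R$ to be close to some $O\in\mathcal O$. Then $|\tilde v_i-Rv_i|\ge c$ whenever $\tilde v_i\ne Ov_i$, which gives $\operatorname{tr}\Gamma\ge c\delta$.

Consequently some difference $\tilde g_a-\tilde g_b$ has conditional standard deviation $\sigma\ge c\sqrt\delta$.

- If $\sigma\ge L/2$, then $r_2/r\le p(L/\sigma)\le(1+\sigma/L)^{-c}$.
- Suppose $\sigma<L/2$. The Gaussian density is comparable to a constant on $\mathcal C$, and $g_a-g_b=L$ defines a facet of $\mathcal C$. So, given $g\in\mathcal C$, the layer $g_a-g_b\ge L-\sigma$ has probability at least $c\sigma/L$. Also $\|R-\mathrm{Id}\|^2\le\mathbb E|\tilde g-g|^2\le C\delta$, so $|Rg-g|\le C\sigma$ on $\mathcal C$. From the layer, $\tilde g$ therefore leaves $\mathcal C$ with probability at least $c$. Again $r_2/r\le(1+\sigma/L)^{-c}$.

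By concavity and (8), $\ln(1+\sigma/L)\ge c\sqrt\delta D$. This proves (11), and hence $(r_2/r)^M\le e^{-c\sqrt\delta S_\Delta N}$.

For $\delta\le1$, a joint type contains at most
$$\exp\big(N[H_2(x\delta)+x\delta y\ln2]\big)\le\exp\big(C\delta\ln(e/\delta)S_\Delta N\big)$$
arrays $\tilde v$. The probability outweighs this count when $\delta\le\delta_0$, for some $\delta_0$ independent of $\eta$. For $\delta>\delta_0$ we use (9), which bounds the number of all arrays with $\beta\ge1-\eta$ by $e^{2\eta S_\Delta N}$. Taking $2\eta<c\sqrt{\delta_0}$ gives the second bound.

*Intermediate intersection.* Here we use the fact that there are few restrictions $u$ on the scale $e^{S_\Delta N}$. The same fact underlies the flatness truncation used for dense subgraphs in [19].

For $A\subseteq\operatorname{supp}v$ and a single row, define $\chi_A=\mathbb P(g\in\mathcal C\mid(\xi_i)_{i\in A})/r$. This is the density of those entries under $\mathbb P_v$. Its Rényi divergence is
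$$J_\lambda(A)=\frac{1-\lambda}\lambda\ln\mathbb E\chi_A^{1/(1-\lambda)}.$$
Part of the support carries strictly less than its proportional share of the total cost $D$. This is the content of the next lemma, proved in Appendix B.

**Lemma 4.** *Given $\eta$ and $T$, there are $\lambda\in(0,1/2]$ and $c_\eta>0$ such that, for small $x$ and large $N$, $J_\lambda(A)\le(\beta-c_\eta)D$ whenever $\beta=|A|/k\in[\eta,1-\eta]$.*

Let $Y_u$ count the admissible arrays with restriction $u$, and let $A=\operatorname{supp}u$. The function $\psi_u=\mathbb P(\tilde g\in\mathcal C\mid(\xi_i)_{i\in A})/r$ has mean 1. It is the same for every extension of $u$, because the type is fixed. Given the columns in $\operatorname{supp}v$, the expectation of $Y_u$ is $n_ur^M\prod_\mu\psi_u(\xi^\mu)$. Jensen's and Hölder's inequalities give
$$\mathbb E_vY_u^\lambda\le(n_ur^M)^\lambda\,\big(\mathbb E[\chi_A\psi_u^\lambda]\big)^M\le\big(n_ur^Me^{MJ_\lambda(A)}\big)^\lambda.$$
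By (9) and Lemma 4, this is at most
$$\exp\Big(\lambda N\big[(1-\beta)(S_\Delta-\alpha D)-c_\eta\alpha D+o_x(1)S_\Delta\big]\Big).$$
Since $\alpha D\ge S_\Delta/2$, the negative term absorbs both the error and the sum over $u$ when $x$ is small. This gives the third bound. ∎

### B. Completing the differences

On the support of $v$ the patterns $s_i$ are determined. On the other $n=N-k$ sites we must choose $s_i=\sigma_i\mathbf 1$. This is a perceptron problem with narrow intervals that are not centered at zero. The following lemma is proved in Appendix C.

**Lemma 5.** *There is an absolute constant $c_0>0$ with the following property. Let $G$ be $M\times n$ with independent $\mathcal N(0,1/n)$ entries, where $M/n$ has a positive limit. Let $\mathcal I_1,\dots,\mathcal I_M$ be i.i.d. intervals independent of $G$, with length $\ell$ and midpoint $b$, whose law may depend on $n$. If*
$$\frac Mn\,\mathbb E\big[1+b^2+\ln_+(1/\ell)\big]\le c_0,$$
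*then with probability at least $e^{-o(n)}$ some $\sigma\in\{\pm1\}^n$ has $(G\sigma)_\mu\in\mathcal I_\mu$ for all $\mu$.*

Let $K\le1$ and $k\le N/2$. In one row, put $\zeta=\sum_{i\in\operatorname{supp}v}\xi_is_i$. The required interval is $[-K-\min\zeta,\,K-\max\zeta]$, of length $\ell=2K(1-\operatorname{rng}g/L)$. Under $\mathbb P_v$ these intervals are i.i.d. and independent of the remaining columns.

For $t\le1$, the Gaussian measure of $t\mathcal C$ is at least $t^{y-1}r$. Hence $\mathbb P_v(\ell\le2Kt)\le(y-1)t$, and $\mathbb E_v\ln_+(1/\ell)\le\ln(1/K)+C$. By permutation invariance of the type, the average of the coordinates of $\zeta$ is independent of $\Pi\zeta$. This average has variance at most 1 and lies within $K$ of $-b$, so $\mathbb E_vb^2\le4$.

These estimates hold for every $L$. After rescaling by $\sqrt{N/n}$, Lemma 5 gives a constant $c_*=c_*(y)$ such that
$$\alpha\ln(e/K)\le c_*\quad\Longrightarrow\quad\mathbb P_v(v\text{ extends to a multiplet of solutions})\ge e^{-o(N)}.\tag{12}$$

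In the present range, (1), (8) and $\ln(e/K)\le\ln(1+\sqrt x/K)+\ln(e/\sqrt x)$ give
$$\alpha_\Delta\ln(e/K)\le Cx\ln^2(1/x).\tag{13}$$
So (12) applies for small $x$. Let $Y'\le Y$ count the admissible arrays that extend. Then $\mathbb EY'\ge e^{-o(N)}\mathbb EY$. By Hölder's inequality and Proposition 2,
$$\mathbb P(Y'>0)\ge\big(\mathbb EY'/\|Y\|_{1+\lambda}\big)^{(1+\lambda)/\lambda}\ge e^{-o(N)}.\tag{14}$$
Running the argument with $2T$ in place of $T$ gives $0$-feasibility on a neighborhood of each triple with $\alpha_\Delta/2<\alpha<\alpha_\Delta$. Lemma 1, monotonicity in $\alpha$ and the Upper Bound now give the second result.

**Theorem 2.** *For every $y\ge2$ and $T\ge1$ there is $x_1(y,T)>0$ such that, whenever $K^2/T\le x\le x_1$,*
$$\alpha_c^y(x,K)=\alpha_\Delta(x,K).$$

For pairs the formula reads
$$\alpha_c^{y=2}(x,K)=\frac{H_2(x)+x\ln2}{-\ln p(K/\sqrt x)}.$$

By (2) and (13), we may take $x_1$ so small that $\alpha_\Delta<\alpha_{UB}$ throughout this range. Between the two densities, $\mathbb E\mathcal Z_y$ is exponentially large although typically no admissible array exists. Two multiplets that complete the same array have overlaps $w^a\cdot\tilde w^b$ that depend on whether $a=b$. This structure lies outside the permutation-symmetric ansatz of [14].

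## V. The overlap gap threshold

Define
$$c_y=\frac{2y}{\max_{L>0}L^2D_y(L)}.$$
The maximum is attained because $L^2D_y(L)$ vanishes at both ends. To locate the first overlap gap we must consider all distances. Take $T$ large, then $x_1=x_1(y,T)$ from Theorem 2, then $K$ small.

*Distances $K^2/T\le x\le x_1$.* Here the threshold is $\alpha_\Delta$. Put $x=tK^2$, so that $L^2=2/t$. For bounded $t$, (1) gives
$$\alpha_\Delta=(1+o(1))\frac{2y}{L^2D_y(L)}\,K^2\ln\frac1K.$$
For large $t$, (8) gives $\alpha_\Delta\ge cx\ln(1/x)/\ln(1+t)$. This is at least $cK^2\ln(1/K)\,t/\ln(1+t)$ if $x\le K$, and at least $cK/\ln(1/K)$ otherwise. So the minimum of $\alpha_\Delta$ on this range is $(c_y+o(1))K^2\ln(1/K)$.

*Distances $x<K^2/T$.* A union bound gives $1-r\le y^2e^{-K^2/(2x)}$. Hence $r\ge1/2$ and $D\le2y^2e^{-K^2/(2x)}$. The bound (10) holds for every $L$ with $r\ge1/2$. Combined with (3) for $\theta_0=1$, it shows that $\mathbb EY^2\le e^{o(N)}(\mathbb EY)^2$ whenever
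$$\alpha\le\frac{x\ln(1/x)}{2yD}.$$
The right side is at least $K^2\ln(1/K)\,e^{T/2}/(2y^3T)$, which exceeds $2c_yK^2\ln(1/K)$ for large $T$. For $\alpha<2c_yK^2\ln(1/K)$ the condition in (12) also holds. So (14) with $\lambda=1$, followed by Lemma 1, gives multiplets of solutions w.h.p.

*Distances $x_1\le x\le1/2$.* Use the type in which coordinates equal $-1$ independently with probability $u\le1/2$, where $2u(1-u)=x$. It divides the sites into $2^y$ blocks of size at least $cN$, one for each pattern. By the capacity theorem, if $\alpha<c\,\alpha_c(2^{-y}K)$ then w.h.p. each block has a signing whose fields are all at most $2^{-y}K$ in absolute value. Multiplying the pattern at each site by its sign preserves all distances and produces $y$ solutions. This works up to densities of order $1/\ln(1/K)$.

The gap therefore opens first in the range covered by Theorem 2. In the other two ranges the Upper Bound forces $\alpha_\Delta\ge2c_yK^2\ln(1/K)$, so they do not affect the minimum of $\alpha_\Delta$.

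**Theorem 3.** *For every $y\ge2$ there is $K_0(y)>0$ such that, for all $K<K_0$,*
$$\alpha^y_{\rm OGP}(K)=\min_{0<x\le1/2}\frac{S_\Delta(x)}{D_y\big(K\sqrt{2/x}\big)}.$$
*Below this density, multiplets of solutions exist w.h.p. at each distance $x\in(0,1/2]$. As $K\to0$,*
$$\alpha^y_{\rm OGP}(K)=(c_y+o(1))K^2\ln(1/K).$$

The constants $c_y$ decrease strictly with $y$, because $D_y(L)/y$ increases strictly (Appendix B). From $p(L/2)^y\le e^{-D_y(L)}\le y\,p(L/2)^{y-1}$ and $D_2(L)=-\ln p(L/\sqrt2)$ we obtain
$$c_\infty=\lim_{y\to\infty}c_y=\frac1{2\max_{u>0}[-u^2\ln p(u)]},\qquad c_2=4c_\infty.$$
The choice $u=1$ gives $c_\infty<1.32$ and $c_2<5.3$. The limit $c_\infty$ corresponds to the energetic threshold of [13], reported there as $K\approx1.239\sqrt{\alpha/\ln(1/\alpha)}$.

By (2), the annealed estimates for all sizes $2,\dots,y$ are at least $\alpha_c(K)/y$. At fixed $y$ they exceed the true threshold by a factor of order at least $(K\ln(1/K))^{-2}$.

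## VI. Conclusions

We have determined the threshold for $y$ equidistant solutions in two regimes. At fixed margin and small distance, the annealed computation gives both the threshold and the entropy. At small margin the differences can disappear much earlier, and they determine the onset of the overlap gap property for every fixed $y$.

The constants $x_0$, $x_1$ and $K_0$ depend on $y$ and are not explicit. In particular, Theorem 1 proves the tightness conjectured in [9] on a nonempty interval of distances, but does not identify its endpoint with the crossing point computed there. Our arguments do not cover $y\to\infty$ at fixed $x$ and $K$. Nor do they cover intermediate distances at margins of order one, where replica symmetry breaking is predicted [14].

## Appendix A: Proof of Lemma 1

Concentration turns a subexponentially small probability into approximate solutions, as in [15, 17]. We then correct these on reserved coordinates, in the spirit of [8, 18].

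### 1. A covering property

Let $G$ be $M\times n$ with independent $\mathcal N(0,1/n)$ entries and $M/n\to a>1$. We claim that w.h.p., for every $t\in\mathbb R^M$ with $|t|_2\le\sqrt n/4$, there is $\sigma\in\{\pm1\}^n$ with
$$|G\sigma-t|_\infty\le C\sqrt{\ln(ea)}.\tag{A1}$$

Choose $\Lambda=C\sqrt{\ln(ea)}$ so that $M\,\mathbb E(|Z|-\Lambda)_+^2\le n/16$. Gordon's min-max comparison [20], with independent standard Gaussian vectors $h\in\mathbb R^n$ and $g\in\mathbb R^M$, gives
$$\mathbb E\min_{|u|_2=1}\big(|G^Tu|_1+\Lambda|u|_1\big)\ge\frac{\mathbb E|h|_1}{\sqrt n}+\mathbb E\min_{|u|_2=1}\big(g\cdot u+\Lambda|u|_1\big)\ge\sqrt{\frac{2n}\pi}-\frac{\sqrt n}4.$$
The minimum on the left is 1-Lipschitz in the standardized entries, so w.h.p. it exceeds $\sqrt n/4$. The function being minimized is the support function of $G[-1,1]^n+[-\Lambda,\Lambda]^M$. This set therefore contains every allowed $t$, which gives a fractional solution.

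To round it we use the partial coloring theorem of Lovett and Meka [21], letting its accuracy parameter tend to zero. It states that any point of $[-1,1]^j$ can be moved to a point of that cube with at least $j/2$ coordinates in $\{\pm1\}$, changing its inner product with each of $M\ge j$ given vectors by at most $4\sqrt{\ln(16M/j)}$ times the norm of that vector.

By a chi-square bound and a union bound, w.h.p. every row of $G$ restricted to any $j$ columns has squared norm at most $C(j\ln(en/j)+\ln n)/n$. Apply the theorem repeatedly to the coordinates that are still fractional. Their number at least halves each time, so the total error is at most
$$C\sum_{i\ge0}2^{-i/2}\sqrt{(i+1)(i+\ln(ea))}+o(1)\le C\sqrt{\ln(ea)}.$$
This proves (A1).

### 2. Correction of approximate solutions

Fix a small $\eta>0$ and then a small $\delta>0$. Reserve $y+1$ blocks of $n=\lfloor\delta N\rfloor$ sites. Block $0$ will carry the patterns $\pm\mathbf 1$, and block $a$ the patterns $\pm(\mathbf 1-2e_a)$. Whatever the signs, these blocks add $2n$ to each distance.

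On the other $N'$ sites, consider multiplets at distance $d_N-2n$. For each one, take the Euclidean distance from its $M\times y$ array of fields to $[-K+\eta,K-\eta]^{M\times y}$. Let $F$ be the $\lceil e^{N'\phi}\rceil$-th smallest of these distances. The hypothesis gives $\mathbb P(F=0)\ge e^{-o(N)}$. Since $F$ is $\sqrt y$-Lipschitz in the standardized entries, Gaussian concentration implies $F=o(\sqrt N)$ w.h.p.

For each of these approximate solutions, let $E^a\in\mathbb R^M$ be the excess of the fields of replica $a$ over their projection onto $[-K+\eta,K-\eta]^M$. Give block $a$ the target $t^a=E^a/2$, and block $0$ the target $t^0=-\sum_{a\ge1}t^a$. These targets contribute $t^0+\sum_{a\ge1}t^a-2t^b=-E^b$ to replica $b$.

All targets have norm $o(\sqrt N)$. By (A1), each block reaches its target up to an error $C\sqrt{\delta\ln(e\alpha/\delta)}\le\eta/(y+1)$ in every row. We obtain at least $e^{N'\phi}$ distinct multiplets of solutions, and $N'\ge(1-\varepsilon)N$ for small $\delta$. ∎

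## Appendix B: Proof of Lemma 4

Divide the single-flip sites of $v$ into $y$ equal classes, with $v_i=\pm2\Pi e_a$ on class $a$. For $y=2$ any equal division will do. Let $t_a$ be the fraction of class $a$ that lies in $A$, and let $\bar t$ be the average of the $t_a$. Then $\bar t=\beta+o_x(1)$, and the covariance of $g$ given the entries in $A$ is
$$\Gamma=\Pi\operatorname{diag}(1-t_a)\Pi+o_x(1).$$

### 1. Small $L$

Let $\eta'=\min\{\eta/2,1/(2y^2)\}$, and let $j$ count the indices with $1-t_a\ge\eta'$. Then $j\ge1$ and $1-\bar t\le j/y+\eta'$. Any $y-1$ of the vectors $\Pi e_a$ are independent. So $\Gamma$ has $j'=\min\{j,y-1\}$ eigenvalues that are at least $c\eta'$, and the conditional probability of $\mathcal C$ is at most $(C_\eta L)^{j'}$. As $D=(y-1)\ln(1/L)+O(1)$,
$$J_\lambda(A)\le\ln\sup\chi_A\le\Big(1-\frac{j'}{y-1}\Big)D+C_\eta.$$
If $j\ge y-1$, the coefficient of $D$ vanishes. Otherwise $j/(y-1)\ge j/y+1/y^2$, and the coefficient is at most $\bar t-1/(2y^2)$. This proves the lemma for all $\lambda$, when $L$ is below some $L_1=L_1(y,\eta)$.

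### 2. $L$ in a compact interval

The quantity $J_\lambda$ depends only on $(\lambda,\Gamma,L)$. Indeed, $r\chi_A$ has the law of
$$\mathbb P\big((\mathrm{Id}-\Gamma)^{1/2}h+\Gamma^{1/2}h'\in\mathcal C\mid h\big),$$
where $h,h'$ are independent standard Gaussians in $\mathbf 1^\perp$. This variable is bounded, and it is continuous in $(\Gamma,L)$ in mean because $\partial\mathcal C$ is a null set. Hence $J_\lambda$ is jointly continuous for $0\le\lambda\le1/2$, $0\preceq\Gamma\preceq\mathrm{Id}$ and $L_1\le L\le\sqrt{2T}$, with $J_0=\mathbb E\chi_A\ln\chi_A$.

Write $J(t)$ for the value of $J_0$ at $\Gamma=\Pi\operatorname{diag}(1-t_a)\Pi$. By compactness it suffices to prove
$$J(t)<\bar tD\qquad\text{for }t\in[0,1]^y\setminus\{0,\mathbf 1\}.\tag{B1}$$

Let $g\in\mathbb R^y$ be a standard Gaussian conditioned on $\operatorname{rng}g\le L$. Then $J(t)$ is the relative entropy, with respect to the standard Gaussian, of the vector $(\sqrt{t_a}g_a+\sqrt{1-t_a}Z_a)_a$ with independent noises $Z_a$.

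The one-dimensional channel $u\mapsto\sqrt{t_a}u+\sqrt{1-t_a}Z$ contracts this relative entropy by a factor $t_a$. This is the entropy decay of the Ornstein–Uhlenbeck semigroup. Applying it conditionally on the other coordinates, the chain rule gives
$$J(t)\le t_aJ(t|_{t_a=1})+(1-t_a)J(t|_{t_a=0}).$$
Iterating, $J(t)\le\mathbb E\kappa_W$. Here $W$ is a sum of independent Bernoulli$(t_a)$ variables, and $\kappa_j$ is the relative entropy of $(g_1,\dots,g_j)$.

By exchangeability and submodularity of entropy, $\kappa_j$ is convex in $j$, with $\kappa_0=0$ and $\kappa_y=D$. The variables $g_1,g_2$ are unbounded but differ by at most $L$, so they are dependent and $\kappa_2>2\kappa_1$. We obtain Han's inequality in the strict form $\kappa_j<jD/y$ for $0<j<y$. Since $\mathbb P(0<W<y)>0$, (B1) follows. ∎

The first $y-1$ coordinates also have range at most $L$, so $D_{y-1}(L)\le\kappa_{y-1}<(y-1)D_y(L)/y$. This is the monotonicity used in sec. V.

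## Appendix C: Proof of Lemma 5

We add one constraint at a time, following the strategy of [22, 23]. Shrinking the intervals about their midpoints, assume $\ell\le1$. Put $\Lambda=\mathbb E[1+b^2+\ln(1/\ell)]$, which is bounded by hypothesis. Rescale the hypercube to lie on the unit sphere, so that a row is a standard Gaussian vector $g$.

### 1. One constraint

Let $V$ be a set of at least $2^ne^{-n/10}$ vertices. We construct a variable $X\ge0$ with $\mathbb EX\le C\Lambda$ such that, with probability at least $1-\varepsilon_n$, a new constraint retains at least a fraction $e^{-X}$ of $V$. Here $C$ is absolute, and $\varepsilon_n\to0$ uniformly in $V$.

Let $\nu$ be uniform on $V$. The matrix $\int\sigma\sigma^Td\nu$ has trace 1. Let $P$ project onto its eigenvectors with eigenvalue above $n^{-1/2}$, and put $\sigma^\perp=\sigma-P\sigma$. Then $P$ has rank at most $\sqrt n$, and
$$\iint(\sigma^\perp\cdot\sigma'^\perp)^2\,d\nu\,d\nu\le n^{-1/2}.\tag{C1}$$

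For a uniform vertex of the whole cube, Gaussian linearization and $\cosh u\le e^{u^2/2}$ give $\mathbb Ee^{n|P\sigma|^2/4}\le2^{\sqrt n/2}$. The fraction of vertices with $|P\sigma|^2>1/2$ is thus at most $e^{-n/8+o(n)}$. So $V'=\{\sigma\in V:|P\sigma|^2\le1/2\}$ has $\nu(V')\ge1/2$ for large $n$.

Let $W=\nu\{\sigma\in V':g\cdot\sigma\in\mathcal I\}$, and condition on $Pg$ and $\mathcal I$. For $\sigma\in V'$, the field is Gaussian with mean $h_\sigma=g\cdot P\sigma$ and variance in $[1/2,1]$. It falls in $\mathcal I$ with probability at least $c\ell e^{-3(1+b^2+h_\sigma^2)}$. By Jensen's inequality, the conditional mean of $W$ is at least $2e^{-X}$, where
$$X=\ln(1/\ell)+C\Big(1+b^2+\int h_\sigma^2\,d\nu\Big).$$
Since $\mathbb Eh_\sigma^2\le1$, we have $\mathbb EX\le C\Lambda$.

By Gebelein's inequality and (C1), the conditional variance of $W$ is at most $n^{-1/4}$. Chebyshev's inequality gives
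$$\mathbb P(W<e^{-X})\le\mathbb P\big(X>\tfrac1{10}\ln n\big)+n^{1/5-1/4}\le\frac{C\Lambda}{\ln n}+n^{-1/20}=:\varepsilon_n.$$

### 2. Iteration

Start from the whole cube and impose the constraints in order. At each step, condition the new row and interval on the event $W\ge e^{-X}$. Stop conditioning, and set later values of $X$ to zero, if the running sum of the $X$'s exceeds $n/10$.

The resulting law has density at most $(1-\varepsilon_n)^{-M}$ with respect to the original one. Under it, the expected sum of the $X$'s is at most $2CM\Lambda\le n/20$, provided $c_0$ is small. With probability at least $1/2$ the procedure therefore never stops, and at least $2^ne^{-n/10}$ vertices satisfy all constraints. Under the original law this event has probability at least $\frac12(1-\varepsilon_n)^M=e^{-o(n)}$. ∎
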